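\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\def\cE{\mathcal E}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cU{\mathcal U}
\def\cN{\mathcal N}
\def\cM{\mathcal M}
\def\K{\mathbb K}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\gg{\mathfrak g}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{div}

\title{Enumeration of extremal Zomorrodian curves in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Algebraic curves, automorphism groups, triangle groups, normal subgroup growth}
\subjclass[2020]{14H37, 14H30, 20D15, 20E07}

\begin{document}

\begin{abstract}
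Let $\K$ be an algebraically closed field of characteristic $p\ge0$ and let $d\ne p$ be an odd prime. A $d$-group $G$ of automorphisms of a curve of genus $\gg\ge2$ over $\K$ satisfies Zomorrodian's bound $|G|\le c_d(\gg-1)$, where $c_3=9$ and $c_d=2d/(d-3)$ for $d\ge5$. Korchm\'aros and Montanucci described the groups attaining the bound when $d=3$ and the curve is of elliptic type. We treat the extremal case for every odd $d$ and with no hypothesis on the type. The number of extremal curves with $|G|=d^n$ is $d^{(1/c_d+o(1))n^2}$, and so is the number of groups that occur. We also complete the classification in the elliptic type. There are exactly two such curves in each genus $3^h+1$ with $h\ge2$. We give their equations, presentations of their groups and, for $h\ge3$, their full automorphism groups.
\end{abstract}

\maketitle

\section{Introduction}
By a curve we mean a projective, irreducible, nonsingular curve over an algebraically closed field $\K$ of characteristic $p\ge0$. Throughout, $d$ is an odd prime other than $p$. If $\cX$ has genus $\gg\ge2$ and $G$ is a $d$-subgroup of $\aut(\cX)$, then
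\begin{equation}\label{bound}
|G|\le c_d(\gg-1),\qquad c_3=9,\qquad c_d=\frac{2d}{d-3}\quad(d\ge5).
\end{equation}
This is due to Zomorrodian \cite{zr,zr1} over the complex field and to Korchm\'aros and Montanucci \cite[Theorem 3.1]{KM} in general. Extending the terminology of \cite{KM}, we call $\cX$ an \emph{extremal $d$-Zomorrodian curve} when equality holds. For $d=3$, such a curve is of \emph{elliptic type} if $\cX/Z$ is elliptic for some central subgroup $Z$ of $G$ of order $3$.

The main results of \cite{KM} concern the elliptic type. For $\gg\ge82$ they determine $G$ when $|Z(G)|=9$, and they leave three candidates of each order when $|Z(G)|=3$; see \cite[Theorems 5.5 and 5.6]{KM}. That paper also constructs elliptic type curves in every genus $3^h+1$ with $h\ge2$, and an infinite family of non-elliptic type, with $h=20m+2$. It does not determine how many curves there are of either type.

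Our main result, Theorem \ref{main}, concerns all extremal curves, for every odd $d$. Up to isomorphism, the number of extremal $d$-Zomorrodian curves with $|G|=d^n$ is
\begin{equation}\label{count}
d^{\,(1/c_d+o(1))\,n^2}\qquad(n\to\infty),
\end{equation}
uniformly in $\K$, and the same formula counts the groups $G$. Thus the constant in the exponent is the reciprocal of Zomorrodian's constant. In particular, there are $3^{h^2/9+o(h^2)}$ extremal $3$-Zomorrodian curves of genus $3^h+1$.

Exactly two of them are of elliptic type. They are the curves
\[
y^2+y=x^3,\qquad z^3=y^e\,\psi_h(x)\qquad(e=0,1),
\]
where $\psi_h\in\Z[x]$ is given by a simple recursion; see Theorem \ref{two} and Example \ref{low}. Theorem \ref{pres} gives one presentation of $G$ for each of them, and Theorem \ref{full} gives the full automorphism groups for $h\ge3$. The use of Kummer extensions of the elliptic curve with $j=0$ comes from \cite[Section 6]{KM}. Curves of non-elliptic type exist for every $h\ge3$; see Proposition \ref{nonell}.

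Formula \eqref{count} amounts to counting the normal subgroups of index $d^n$ in a triangle group. As far as we know, only the order of magnitude of the exponent was available. Mann \cite{Ma} and Lubotzky \cite{Lu} found the normal subgroup growth type of free groups. For the number of $k$-generator groups of order $d^n$, Jaikin-Zapirain \cite{JZ} placed the coefficient of $n^2$ between $(k-1)/4$ and $(k-1)/2$. Schlage-Puchta and Wolfart \cite{SW} bounded the number of quasiplatonic surfaces of genus at most $\gg$ above and below by functions $\gg^{c\log\gg}$. The results of Barnea and Schlage-Puchta \cite{BS} on Fuchsian groups give, in our setting, at least $d^{cn^2}$ curves for some unspecified $c>0$ and infinitely many $n$.

The upper bound in \eqref{count} is proved in Section \ref{upper}. The key step, Proposition \ref{lin}, bounds the number of normal subgroups by the number of submodules of a free module of small rank. The lower bound is proved in Section \ref{lower}. As in \cite{BS}, it uses class two quotients of surface groups, but we need their module structure and not only their order.

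The primes $d=2$ and $d=p$ are outside the scope of this paper, as they are of \cite{KM}.

\section{Background and Preliminary Results}
Logarithms are to base $d$, and $\F=\F_d$. We put $[x,y]=xyx^{-1}y^{-1}$. For a group $N$, we write $\gamma_i(N)$ for the lower central series and $\Phi(N)=[N,N]N^d$; the iterates of $\Phi$ are denoted by $\Phi^i$. Implied constants depend only on $d$ and on the parameters shown as subscripts.

\subsection{Background on algebraic curves}
\begin{result}[{\cite[Exp.~XIII, Corollaire 2.12]{SGA}}]\label{groth}
The maximal pro-$d$ quotient of the fundamental group of $\mathbb P^1_\K\setminus\{0,1,\infty\}$ is the pro-$d$ completion of $\langle x_1,x_2,x_3\mid x_1x_2x_3=1\rangle$. The elements $x_1,x_2,x_3$ topologically generate inertia groups above $0,1,\infty$.
\end{result}

\begin{result}[Castelnuovo, {\cite[Theorem 3.11.3]{St}}]\label{cast}
If a function field of genus $\gg$ over $\K$ is the compositum of subfields of genera $\gg_1,\gg_2$ and indices $n_1,n_2$, then $\gg\le n_1\gg_1+n_2\gg_2+(n_1-1)(n_2-1)$.
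\end{result}

\begin{result}[{\cite[Chapter III and Appendix A]{Si}}]\label{ell}
Let $(\cE,O)$ be an elliptic curve and $p\ne3$. A divisor of degree zero is principal if and only if its sum in the group law is $O$. The group $\aut(\cE,O)$ has order divisible by $3$ if and only if $j=0$. In that case it is cyclic of order $6$ for $p\ne2$, while for $p=2$ it has order $24$ and acts on $\cE[3]$ as $SL(2,3)$.
\end{result}

\subsection{Background on triangle groups}
Put $(m_1,m_2,m_3)=(3,3,9)$ for $d=3$ and $(m_1,m_2,m_3)=(d,d,d)$ for $d\ge5$. Let
\[
\Delta=\langle x_1,x_2,x_3\mid x_1^{m_1}=x_2^{m_2}=x_3^{m_3}=x_1x_2x_3=1\rangle,\qquad
\mu=1-\sum_{i=1}^3\frac1{m_i}=\frac2{c_d}.
\]
The following facts are classical; the last one follows from \cite{Bau}.

\begin{result}\label{tri}
The group $\Delta$ acts on a triangulation of the hyperbolic plane $\mathbb H$. It acts freely on the edges and on the triangles, and it has three orbits of vertices, with stabilizers $\langle x_i\rangle$ of order $m_i$. Each nontrivial element of finite order fixes exactly one vertex. A torsion-free subgroup of index $m$ is a surface group, with $\mu m+2$ generators and one relator, which is a product of commutators. Such a group is residually a finite $d$-group.
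\end{result}

\subsection{Preliminary results on $d$-groups and modules}
\begin{result}[{\cite[Chapter III]{Hu}}]\label{cent}
In a finite $d$-group $G$, a normal subgroup of order at most $d^m$ lies in the $m$-th term of the upper central series, and hence is centralized by $\gamma_m(G)$.
\end{result}

\begin{result}[Baer \cite{Bae}]\label{baer}
Let $H$ be a group whose commutator subgroup is central and of finite odd order. Then $x+y=xy[y,x]^{1/2}$, with the square root taken in $[H,H]$, is an abelian group law on $H$.
\end{result}

As $[y,x]^{1/2}$ is a power of $[y,x]$, every homomorphism between two such groups is additive.

For a finite $d$-group $A$ and a finite $\F[A]$-module $W$, let $\hat h^j(A,W)$ be the dimension of the Tate cohomology group $\hat H^j(A,W)$; see \cite{Br}. Let $\rho(W)$ be the rank of the norm $\sum_{a\in A}a$ on $W$.

\begin{lemma}\label{norm}
The module $W$ has a free direct summand of rank $\rho(W)$, and
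\[
\rho(W)\ge\frac{\dim W}{|A|}-\hat h^0(A,W).
\]
Moreover, $\hat h^j(A,\F)=O(\log^4|A|)$ for $|j|\le4$.
\end{lemma}
\begin{proof}
The algebra $\F[A]$ is self-injective, and its socle is spanned by the norm. Hence elements of $W$ with linearly independent norms generate a free submodule, and this is a direct summand. Also, $W$ embeds in a free module of rank $\dim W^A$, while $\rho(W)=\dim W^A-\hat h^0(A,W)$. This gives the inequality. If $|A|=d^a$, the Lyndon--Hochschild--Serre spectral sequences along a chief series give $\dim H^j(A,\F)\le\binom{a+j-1}{j}$. Negative degrees follow by duality.
\end{proof}

Put $\Lambda=\Z[\Delta]$ and $\bar\Lambda=\F[\Delta]$. Unless otherwise stated, modules are left $\Lambda$-modules, and $\Delta$ acts on its normal sections by conjugation. We write $\Hom_\Delta$ for the set of $\Delta$-equivariant group homomorphisms. A module is \emph{unipotent} if it is finite and each of its composition factors is the trivial module $\F$. Let $b(V,n)$ be the number of submodules $Y$ of $V$ such that $V/Y$ is unipotent of order at most $d^n$. The next lemma is the usual count of complements; compare \cite[Chapter 1]{LS}.

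\begin{lemma}\label{split}
If $U$ is a submodule of $V$, then $b(V,n)\le b(U\oplus V/U,n)$.
\end{lemma}
\begin{proof}
Fix $Y_1=Y\cap U$ and $Y_2=(Y+U)/U$. They determine the composition factors of $V/Y$. The possible $Y$ correspond to the splittings of an extension of $Y_2$ by $U/Y_1$. Their number is $0$ or $|\Hom_\Delta(Y_2,U/Y_1)|$, and for $U\oplus V/U$ the second alternative always holds.
\end{proof}

\section{Extremal $d$-Zomorrodian curves}
Let $G$ be a $d$-subgroup of $\aut(\cX)$, where $\gg\ge2$. If $\cX/G$ has genus $\bar\gg$ and the ramification indices at the branch points are $e_1,\dots,e_s$, then
\[
\frac{2(\gg-1)}{|G|}=2\bar\gg-2+\sum_{i=1}^s\Big(1-\frac1{e_i}\Big)>0.
\]
This number is at least $1-1/d$ if $\bar\gg\ge1$, and at least $2-4/d$ if $s\ge4$. Both values exceed $\mu$. Otherwise $\bar\gg=0$ and $s=3$, and the least positive value is $\mu$, attained only for the indices $m_1,m_2,m_3$. So \eqref{bound} holds, with equality exactly when $\cX/G$ is rational and there are three branch points, of indices $m_1,m_2,m_3$. In that case $G$ is a Sylow $d$-subgroup of the finite group $\aut(\cX)$.

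Call a subgroup of $\Delta$ \emph{admissible} if it is normal, torsion-free and of $d$-power index. Let $t_n$ be the number of admissible subgroups of index $d^n$. Let $\nu_n$ be the number of isomorphism classes of extremal $d$-Zomorrodian curves over $\K$ with $|G|=d^n$, and let $\nu'_n$ be the number of isomorphism classes of their groups $G$.

\begin{proposition}\label{dict}
We have $t_n/6\le\nu_n\le t_n$ and $d^{-2n}t_n\le\nu'_n\le t_n$.
\end{proposition}
\begin{proof}
By Results \ref{groth} and \ref{tri}, the admissible subgroups $N$ correspond bijectively to the Galois covers of $\mathbb P^1$ of $d$-power degree that are branched only at $0,1,\infty$, with indices $m_1,m_2,m_3$. The Galois group is $\Delta/N$. This gives the upper bounds.

Suppose that $N$ and $N'$ give isomorphic curves. By Sylow's theorem, some isomorphism carries one Galois group to the other. It induces one of the six projectivities permuting $0,1,\infty$, and this projectivity together with $N$ determines $N'$. Finally, there are at most $d^{2n}$ homomorphisms from $\Delta$ to a given group of order $d^n$.
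\end{proof}

Admissible subgroups exist, since the Fermat curve of degree $9$ (for $d=3$) or $d$ (for $d\ge5$) is extremal \cite[Section 3 and Example 4.2]{KM}. If $\Pi$ is admissible, then so are the groups $\Phi^i(\Pi)$, and their intersection is trivial by Result \ref{tri}. Refining this chain by chief factors, we see that
\begin{equation}\label{allindex}
\text{$\Pi$ contains an admissible subgroup of index $d^n$ whenever $d^n\ge|\Delta:\Pi|$.}
\end{equation}

\begin{theorem}\label{main}
For every odd prime $d\ne p$,
\[
\lim_{n\to\infty}\frac{\log\nu_n}{n^2}=\lim_{n\to\infty}\frac{\log\nu'_n}{n^2}=\frac1{c_d}=
\begin{cases}1/9&\text{for }d=3,\\ (d-3)/(2d)&\text{for }d\ge5.\end{cases}
\]
The convergence is uniform in $\K$.
\end{theorem}

Since $t_n$ does not depend on $\K$, it suffices to show that $n^{-2}\log t_n\to\mu/2$. This is the content of Propositions \ref{up} and \ref{lo}.

\section{Elliptic type extremal $3$-Zomorrodian curves}
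In this section $d=3$, so that $\gg=3^h+1$ and $|G|=3^{h+2}$. Let $\cE$ be the elliptic curve $y^2+y=x^3$, with origin $O$ at infinity. Let $\omega$ denote both a primitive cube root of unity and the automorphism $(x,y)\mapsto(\omega x,y)$. The endomorphism $\pi=1-\omega$ satisfies $\pi^2=-3\omega$, so it is separable of degree $3$. Hence $\cE_h=\ker\pi^h$ has order $3^h$. We also regard $\cE_h$ as a group of translations. Note that $\cE_1=\{O,T,-T\}$, where $T=(0,0)$, and that $\Div(y)=3(T)-3(O)$.

Let $\psi_h(x)=\prod(x-x(P))$, the product being over the pairs $\pm P$ in $\cE_h\setminus\{O\}$. Its divisor is $B_h-3^h(O)$, where $B_h=\sum_{P\in\cE_h}(P)$. For $e=0,1$, let $\cX_{h,e}$ be the curve with function field $\K(x,y,z)$, where
\begin{equation}\label{eqs}
y^2+y=x^3,\qquad z^3=y^e\psi_h(x).
\end{equation}

\subsection{Classification of the curves}
The first claim of the following lemma is in \cite[Remark 4.5]{KM}.

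\begin{lemma}\label{red}
Let $\cX$ be of elliptic type, with $\cX/Z$ elliptic. Then $Z$ is the subgroup of order $3$ in every point stabilizer of order $9$ in $G$. Moreover, $\cX/Z$ can be identified with $\cE$ so that $G/Z=\cE_h\rtimes\langle\omega\rangle$ and the branch locus of $\cX\to\cE$ is $\cE_h$.
\end{lemma}
\begin{proof}
By the Hurwitz formula $Z$ has $3^h$ fixed points. They form a union of short $G$-orbits, and the short orbits have sizes $3^{h+1},3^{h+1},3^h$. Hence they form the last orbit, whose stabilizers are cyclic of order $9$.

Thus $G/Z$ is transitive on the branch locus, with stabilizers of order $3$. Take a branch point as origin. By Result \ref{ell} and Sylow's theorem, we may identify $\cX/Z$ with $\cE$ so that the stabilizer of $O$ is $\langle\omega\rangle$. The translations in $G/Z$ form an $\omega$-invariant subgroup $H$ of index $3$, so $|H|=3^h$. Since $\pi$ is nilpotent on $H$, we have $\pi^hH=0$. Hence $H=\cE_h$, and the orbit of $O$ is $\cE_h$.
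\end{proof}

For $h\ge1$ and $S\in\cE[3]$, choose a function $f_S$ with divisor $B_h+3(S)-(3^h+3)(O)$. Let $\cY_S$ be the cover of $\cE$ given by $z^3=f_S$. It is branched exactly over $\cE_h$, so its genus is $3^h+1$. We have $\cY_O=\cX_{h,0}$ and $\cY_T=\cX_{h,1}$.

\begin{lemma}\label{lift}
Let $\sigma\colon P\mapsto\alpha(P)+Q$, with $\alpha\in\aut(\cE,O)$, preserve $\cE_h$. Then $\sigma$ lifts to an isomorphism $\cY_S\to\cY_{S'}$ if and only if
\begin{equation}\label{crit}
\alpha(S)-3^{h-1}Q=S'.
\end{equation}
When $S=S'$, the lifts commute with the Galois group of $\cY_S\to\cE$.
\end{lemma}
\begin{proof}
Put $f=f_S\circ\sigma^{-1}$. By Kummer theory, a lift exists if and only if $ff_{S'}$ or $f/f_{S'}$ is a cube in $\K(\cE)$. The first function is not a cube, as its order at $O$ is $2$ modulo $3$. The second has divisor $3D$, where
\[
D=(\alpha(S)+Q)-(S')-(3^{h-1}+1)\big((Q)-(O)\big).
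\]
It is a cube exactly when $D$ is principal, which is \eqref{crit}. If $S=S'$, a lift therefore multiplies $z$ by an element of $\K(\cE)$, and so it commutes with $z\mapsto\omega z$.
\end{proof}

\begin{theorem}\label{two}
Let $p\ne3$. For every $h\ge2$ there are, up to isomorphism, exactly two elliptic type extremal $3$-Zomorrodian curves of genus $3^h+1$, namely $\cX_{h,0}$ and $\cX_{h,1}$. There are none for $h\le1$.
\end{theorem}
\begin{proof}
Let $\cX$ be as in Lemma \ref{red}, and write it as $z^3=f$ with $f\in\K(\cE)$. Since $Z$ is central, $(f\circ\sigma)/f$ is a cube for each $\sigma\in G/Z$. Hence the order of $f$ modulo $3$ is constant on $\cE_h$. Replacing $f$ by $f^2$ if necessary, we get $\Div(f)\equiv B_h\pmod3$. Taking degrees shows that $h\ge1$.

Now $\Div(f/\psi_h)=3D$, where $D$ is equivalent to $(S)-(O)$ for some $S\in\cE[3]$. So $f/f_S$ is a cube and $\cX=\cY_S$. By Lemma \ref{lift}, the group $\cE_h\rtimes\langle\omega\rangle$ lifts to $\cY_S$ if and only if $3^{h-1}\cE_h=0$ and $\omega(S)=S$. These conditions say that $h\ge2$ and $S\in\{O,T,-T\}$.

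Conversely, when they hold, the lifts form a group of order $3^{h+2}$ in which $Z$ is central. So $\cY_S$ is extremal of elliptic type. The automorphism $-1$ lifts to an isomorphism $\cY_T\to\cY_{-T}$.

Finally, suppose that $\cY_O\cong\cY_T$. Some isomorphism matches the two Sylow $3$-subgroups, and then it matches the two subgroups $Z$ by Lemma \ref{red}. It induces an automorphism of $\cE$ preserving $\cE_h$, and \eqref{crit} gives $O=T$, a contradiction.
\end{proof}

\begin{example}\label{low}
By the addition law, the $x$-coordinate of $\omega\pi(P)=\omega(P)-\omega^2(P)$ is $-(x^3+1)/(3x^2)$. Therefore
\[
\psi_1=x,\qquad \psi_{h+1}(x)=x\,(-3x^2)^{(3^h-1)/2}\,\psi_h\Big(-\frac{x^3+1}{3x^2}\Big),
\]
since the right side is monic of the correct degree and has the required zeros. So the equations \eqref{eqs} are the reductions of equations over $\Z$. In genus $10$ and $28$ we have
\[
\psi_2=x(x^3+1),\qquad \psi_3=x(x^3+1)\big((x^3+1)^3-27x^6\big).
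\]
\end{example}

\subsection{The automorphism groups}
For elements $a,b$ of a group, put
\[
c=(ab)^3,\qquad u=a^{-1}b,\qquad w_{2k}=u^{3^k},\qquad w_{2k+1}=[a,u]^{3^k}.
\]

\begin{theorem}\label{pres}
For $h\ge2$ and $e=0,1$, a Sylow $3$-subgroup of $\aut(\cX_{h,e})$ is isomorphic to
\[
G_{h,e}=\langle a,b\mid a^3=b^3=c^3=[c,a]=[c,b]=1,\ w_h=c^e\rangle.
\]
For $h\ge3$, the center of $G_{h,0}$ has order $9$ and that of $G_{h,1}$ has order $3$.
\end{theorem}
\begin{proof}
Define $G_{h,-1}$ by the same presentation. The group $\langle a,b\mid a^3=b^3=(ab)^3=1\rangle$ is $\Z[\omega]\rtimes\langle a\rangle$, where $u$ generates the module $\Z[\omega]$. The normal closure of $w_h$ in it is $\pi^h\Z[\omega]$. Hence $|G_{h,e}|\le3^{h+2}$ for $e=0,\pm1$.

The curves $\cY_O,\cY_T,\cY_{-T}$ are three distinct Galois covers of the line $\cE/(\cE_h\rtimes\langle\omega\rangle)$. So they give three distinct admissible subgroups $N$. Let $a,b$ be the images of $x_1,x_2$ in $G=\Delta/N$. Then $Z=\langle c\rangle$ by Lemma \ref{red}. Let $H$ be the preimage of $\cE_h$ in $G$. Since $[H,H]\le Z$, cubing is an endomorphism of $H$ which kills $Z$ and has image in $Z(H)$.

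Each of $a,b,ab$ acts nontrivially on $\cE$ with a fixed point, and so lies outside $H$. As $|G:H|=3$, this forces $u\in H$. Since $\pi^h\cE_h=0$, we get $w_h=c^e$ for some $e\in\{0,\pm1\}$. Comparing orders gives $G=G_{h,e}$. Thus $e$ determines $N$, and each value of $e$ occurs once.

On $\cY_O$, a lift of $-1$ centralizes $Z$ and inverts $H/Z$. It therefore inverts the cube $w_h\in Z$, so $e=0$. For $\cY_T$ we then have $e=\pm1$. Interchanging $a$ and $b$ fixes $c$ and inverts $u$ and $[a,u]$ modulo $Z$, hence it inverts $w_h$. So we may take $e=1$.

Let $h\ge3$. The center of $G/Z$ is $\cE_1$, which is generated by the image of $w_{h-1}$. This element is a cube in $H$, so it centralizes $H$. From $\pi^2=-3\omega$ and the properties of cubing, $[a,w_{h-1}]=w_h^{\pm1}$. Hence $w_{h-1}$ is central if and only if $e=0$.
\end{proof}

\begin{theorem}\label{full}
Let $h\ge3$. Then $\aut(\cX_{h,1})=G_{h,1}$. The group $\aut(\cX_{h,0})$ is a central extension of $\cE_h\rtimes D$ by $Z$, where $D\cong SL(2,3)$ if $p=2$ and $h$ is even, and $D\cong C_6$ otherwise. Its order is $72(\gg-1)$ and $18(\gg-1)$, respectively.
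\end{theorem}
\begin{proof}
Two distinct elliptic subfields of index $3$ would give $\gg\le10$ by Result \ref{cast}. So every automorphism of $\cY_S$ descends to $\cE$ and preserves the branch locus $\cE_h$. By Lemma \ref{lift}, $Z$ is central and $\aut(\cY_S)/Z=\cE_h\rtimes D$, where $D$ is the subgroup of $\aut(\cE,O)$ that fixes $S$ and preserves $\cE_h$.

By Result \ref{ell}, the stabilizer of $T$ is $\langle\omega\rangle$. For $S=O$, note that $\cE_{2k}=\cE[3^k]$ is preserved by all of $\aut(\cE,O)$. The group $\cE_{2k+1}$ is the preimage of $\cE_1$ under multiplication by $3^k$. So its stabilizer is that of $\cE_1$, namely $\langle-\omega\rangle$.
\end{proof}

\begin{proposition}\label{nonell}
For every $h\ge3$ there is an extremal $3$-Zomorrodian curve of genus $3^h+1$ which is not of elliptic type.
\end{proposition}
\begin{proof}
Let $\Pi$ be the admissible subgroup of index $3^5$ given by the Fermat curve of degree $9$. A point stabilizer of order $9$ consists of the maps multiplying one projective coordinate by a ninth root of unity. Its subgroup of order $3$ does not commute with the cyclic shift of the coordinates. So $x_3^3$ is not central modulo $\Pi$, nor modulo any admissible $N\le\Pi$. Now apply \eqref{allindex} and Lemma \ref{red}.
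\end{proof}

This range is best possible, by \cite[Theorem 3.1, Lemma 4.3 and Section 5]{KM}.

\section{An upper bound on the number of extremal curves}\label{upper}
From now on $d$ is again any odd prime.

\subsection{Counting submodules}
The factor $\frac12$ in the next lemma is a counting analogue of the half-dimensionality of nilpotent varieties found by Lusztig \cite{Lus}. The proof is independent of that work.

\begin{lemma}\label{reps}
For $n\ge1$ and $r\ge0$, we have $\log b(\bar\Lambda^r,n)\le\frac\mu2n^2+rn+O(n)$.
\end{lemma}
\begin{proof}
Let $\cU_m$ be the set of unipotent module structures on $\F^m$. The group $GL_m(\F)$ acts freely on the pairs formed by such a structure and an $r$-tuple generating it. The orbits correspond to the submodules of $\bar\Lambda^r$ with unipotent quotient of dimension $m$. So it suffices to prove that
\begin{equation}\label{um}
|\cU_m|\le C^m\,d^{\mu m^2/2}\,|GL_m(\F)|,\qquad C=m_1m_2m_3d^3.
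\end{equation}

Let $E\in\cU_m$ and $X_i=x_i-1$, so that $X_i^{m_i}E=0$. For $0\le j<m_i$ put
\[
\lambda_{ij}(E)=\dim X_i^jE/X_i^{j+1}E,\qquad q(E)=\frac12\Big(m^2-\sum_{i,j}\lambda_{ij}(E)^2\Big).
\]
Since $\sum_j\lambda_{ij}(E)=m$, the Cauchy--Schwarz inequality gives $q(E)\le\mu m^2/2$. Put $W_m=\sum_{E\in\cU_m}d^{-q(E)}$. We have $W_0=1$ and $|GL_{m+1}(\F)|=(d^{m+1}-1)d^m|GL_m(\F)|$. Hence \eqref{um} will follow from
\begin{equation}\label{rec}
W_{m+1}\le C\,(d^{m+1}-1)\,d^m\,W_m.
\end{equation}

Let $\tau(E)$ be the codimension of $X_1E+X_2E$ in $E$. Each $E\in\cU_{m+1}$ has $d^{\tau(E)}-1>0$ nonzero invariant linear forms. As $GL_{m+1}(\F)$ is transitive on the nonzero linear forms, double counting gives
\begin{equation}\label{dbl}
W_{m+1}=(d^{m+1}-1)\sum_E\frac{d^{-q(E)}}{d^{\tau(E)}-1},
\end{equation}
where $E$ runs over the structures for which the last coordinate is invariant. Such an $E$ is determined by its submodule $E'=\F^m\in\cU_m$ and the vectors $u_i=X_iv\in E'$, where $v$ is the last basis vector. The relation $x_1x_2x_3=1$ gives
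\begin{equation}\label{coc}
u_1+x_1u_2+x_1x_2u_3=0.
\end{equation}

Let $j_i$ be the least $j\ge0$ with $X_i^ju_i\in X_i^{j+1}E'$. Then $j_i<m_i$, since $X_i^{m_i-1}u_i=0$. Fix $E'$ and $(j_1,j_2,j_3)$, and put $\sigma=\sum_i\lambda_{ij_i}(E')$ and $\tau'=\tau(E')$. We need three estimates.
\begin{itemize}
\item[(i)] The difference $\dim X_i^kE-\dim X_i^kE'$ is $1$ for $k\le j_i$ and $0$ for $k>j_i$. So passing from $E'$ to $E$ raises $\lambda_{ij_i}$ by one and leaves the other $\lambda_{ij}$ unchanged. Hence $q(E)=q(E')+m-\sigma-1$.
\item[(ii)] The vector $u_i$ lies in $S_i=\{u\in E':X_i^{j_i}u\in X_i^{j_i+1}E'\}$. This subspace has codimension $\lambda_{ij_i}(E')$ and contains $X_iE'$. The left side of \eqref{coc} defines a linear map $S_1\oplus S_2\oplus S_3\to E'$ whose image contains $X_1E'+X_2E'$. So there are at most $d^{2m-\sigma+\tau'}$ triples $(u_1,u_2,u_3)$.
\item[(iii)] The space $X_1E+X_2E$ is spanned by $X_1E'+X_2E'$, $u_1$ and $u_2$. So $\tau(E)\ge\tau'-1$, and $d^{\tau(E)}-1\ge d^{\tau(E)-1}\ge d^{\tau'-2}$.
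\end{itemize}
The terms of the sum in \eqref{dbl} with the given $E'$ and $(j_1,j_2,j_3)$ therefore add up to at most $d^{m+3-q(E')}$. This proves \eqref{rec}.
\end{proof}

\begin{lemma}\label{modd}
For $r\le n$ and $k\ge1$, we have $b(\Lambda^r,n)\le k\,2^n\,d^{rn+5n^2/k}\,b(\bar\Lambda^{2^kr},n)$.
\end{lemma}
\begin{proof}
Let $E=\Lambda^r/Y$ be unipotent of order at most $d^n$. For some $j\in\{1,2,4,\dots,2^{k-1}\}$ we have $|d^jE:d^{2j}E|\le d^{n/k}$. Fix $j$, and put $Y_0=Y+d^j\Lambda^r$ and $D=Y_0/Y=d^jE$.

The module $(\Lambda/d^j\Lambda)^r$ has a filtration with $j$ factors isomorphic to $\bar\Lambda^r$. Repeated use of Lemma \ref{split} leaves at most $b(\bar\Lambda^{jr},n)\le b(\bar\Lambda^{2^kr},n)$ choices for $Y_0$.

There are at most $2^n$ choices for the abelian group $D$. It is generated by at most $n/k$ elements, so there are at most $d^{2n^2/k}$ choices for the action of $x_1$ and $x_2$ on it.

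It remains to choose the homomorphism $Y_0\to D$ with kernel $Y$. There are at most $d^{rn}$ choices for its restriction to $d^j\Lambda^r$. Two homomorphisms with the same restriction differ by one with values in the $d^j$-torsion of $D$, which has order $|D:d^jD|\le d^{n/k}$. So it suffices to show that $Y_0$ is generated by $r+2n\le3n$ elements.

Let $V/V'\cong\F$ be a trivial module and let $V$ be generated by $v_1,\dots,v_s$. We may assume that $v_2,\dots,v_s\in V'$. These elements, together with $dv_1$, $(x_1-1)v_1$ and $(x_2-1)v_1$, generate $V'$. Applying this along a composition series of $\Lambda^r/Y_0$ completes the proof.
\end{proof}

\subsection{From normal subgroups to submodules}
We first cut a finite $d$-quotient of $\Delta$, apart from a bounded part, into cyclic modules which are large but of bounded order.

\begin{lemma}\label{blocks}
For $K,n\ge1$ there is a set $\Omega\subset\Delta$ of size $O_K(3^n)$ with the following property. For each normal subgroup $N$ of index $d^n$ there are $w_1,\dots,w_r\in\Omega$, with $r\le n/K$, such that the normal closures $L_i$ of $\{w_1,\dots,w_i\}$, with $L_0=1$, satisfy:
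\begin{itemize}
\item[(i)] $NL_i/NL_{i-1}$ is abelian of order at most $d^{3K}$ for $1\le i\le r$;
\item[(ii)] $|\Delta:NL_r|=O_K(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $L=\gamma_{3K}(\Delta)$. The nilpotent group $\Delta/L$ is generated by two elements of finite order, so it is finite. Hence $L$ has a finite generating set $S$. Call $[x,x_1]$, $[x,x_2]$ and $x^d$ the \emph{successors} of $x$. Let $\Omega\subset L$ consist of the elements reached from $S$ by passing to a successor at most $n$ times.

Suppose that $w_1,\dots,w_{i-1}$ have been chosen. Put $Q=\Delta/NL_{i-1}$, and let $d^{\ell(x)}$ be the order of the normal closure $X$ of $x$ in $Q$. If $\ell(s)<K$ for all $s\in S$, we stop. Then $|Q|\le|\Delta:L|\,d^{K|S|}$, which gives (ii).

Otherwise we start from some $s\in S$ with $\ell(s)\ge K$. If $\ell(x)>0$, the three successors of $x$ normally generate $[X,Q]X^d$, which has index $d$ in $X$. So each successor has a smaller value of $\ell$ than $x$, and the three values add up to at least $\ell(x)-1$. In particular, if $\ell(x)>3K$ then some successor has $\ell\ge K$. After at most $n$ steps we reach $w_i\in\Omega$ with $K\le\ell(w_i)\le3K$. Its normal closure in $Q$ lies in $\gamma_{3K}(Q)$, so it is abelian by Result \ref{cent}. Since $\ell(w_i)\ge K$ at each stage, the process stops with $r\le n/K$.
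\end{proof}

Let $M$ be a module with a given generator $w$, and let $\phi\colon Y\to M$ be a module homomorphism. Put
\[
Y_\phi=\{(\lambda,y)\in\Lambda\oplus Y:\lambda w=\phi(y)\}.
\]
This submodule of $\Lambda\oplus Y$ projects onto $Y$, it determines $\phi$, and its quotient is $M$. Similarly, if a group $H$ with $\Delta$-action maps equivariantly to $M$, then $H\times_MY$ denotes the group of pairs $(x,y)$ such that $x$ maps to $\phi(y)$.

\begin{lemma}\label{one}
Let $L_0\le R\le L_1$ be normal subgroups of $\Delta$. Suppose that $H=L_1/L_0$ is generated by the $\Delta$-conjugates of one element $w$, and that $M=L_1/R$ is a finite abelian $d$-group. Let $\phi\colon Y\to M$ be a module homomorphism, and let $Z$ be a finite module. Then
\[
|\Hom_\Delta(H\times_MY,Z)|\le|Z:Z^{L_1}|^{(|M|+1)^2}\,|\Hom_\Delta(Y_\phi,Z)|,
\]
where $Z^{L_1}$ is the submodule of fixed points of $L_1$.
\end{lemma}
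\begin{proof}
We first show that $U=R/L_0$ is generated by the $\Delta$-conjugates of at most $(|M|+1)^2$ elements. Choose a transversal $T$ of $U$ in $H$, and let $\tilde x\in T$ represent $x\in H$. Let $U_0\le U$ be generated by the conjugates of the elements $x\tilde x^{-1}$ with
\[
x\in\{w\}\cup TT\cup x_1Tx_1^{-1}\cup x_2Tx_2^{-1}.
\]
The image of $T$ in $H/U_0$ is a finite $\Delta$-invariant subgroup containing $w$. So it is all of $H/U_0$, and $U_0=U$.

Identify $U$ with $U\times\{0\}\le H\times_MY$. Restriction and reduction give a homomorphism
\[
\Hom_\Delta(H\times_MY,Z)\longrightarrow\Hom_\Delta(U,Z/Z^{L_1}),
\]
whose target has order at most $|Z:Z^{L_1}|^{(|M|+1)^2}$. Let $\theta$ be in the kernel. Then $L_1$ fixes $\theta(U)$, so equivariance shows that $\theta$ kills $[H,U]$. Hence $\theta$ factors through $\bar H\times_MY$, where $\bar H=H/[H,U]$.

The commutator subgroup of $\bar H$ is central and is a quotient of $M\otimes M$. So Result \ref{baer} turns $\bar H$ into a module, and the map $\bar H\to M$ is additive. We claim that $\bar H=\Lambda w$. Inner automorphisms of $\bar H$ are induced by elements of $\Delta$. So for $x,y\in\Lambda w$ we have $[x,y]=xyx^{-1}-y\in\Lambda w$, and therefore $xy=x+y+[x,y]^{1/2}\in\Lambda w$. Also $x^{-1}=-x$. Thus $\Lambda w$ is a subgroup for the original law. It contains all conjugates of $w$, which proves the claim.

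It follows that $(\lambda,y)\mapsto(\lambda w,y)$ is a surjective module homomorphism from $Y_\phi$ to $\bar H\times_MY$, equipped with the addition of Result \ref{baer}. Each $\theta$ in the kernel is additive for this law. Hence the kernel embeds in $\Hom_\Delta(Y_\phi,Z)$.
\end{proof}

\begin{proposition}\label{lin}
For every $K\ge1$, the number of normal subgroups of $\Delta$ of index $d^n$ is at most
\[
d^{\,n^2/K+O_K(n)}\;b(\Lambda^{\lfloor n/K\rfloor},n).
\]
\end{proposition}
\begin{proof}
\emph{Step 1: fixing data.} For each such $N$, choose $w_1,\dots,w_r$ as in Lemma \ref{blocks}. Put
\[
N_i=N\cap L_i,\qquad P_i=L_i/N_i,\qquad R_i=N_iL_{i-1},\qquad M_i=L_i/R_i.
\]
Then $P_{i-1}$ is naturally a normal subgroup of $P_i$ with quotient $M_i$. Moreover, $M_i\cong NL_i/NL_{i-1}$ is a unipotent module generated by $w_i$. Define $e_i$ by $d^{e_i}=|Z(P_{i-1}):Z(P_{i-1})^{L_i}|$. Since $Z(P_i)\cap P_{i-1}=Z(P_{i-1})^{L_i}$, we have $|Z(P_i)|\le d^{-e_i}|Z(P_{i-1})|\,|M_i|$. Hence $\sum_ie_i\le n$.

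There are at most $d^{n^2/K+O_K(n)}$ choices for the sequence $(w_i)$, and then at most $4^n$ choices for $(e_i)$. The group $R_i$ is determined by the annihilator of $w_i\in M_i$, because an equivariant homomorphism on $L_i/L_{i-1}$ is determined by its value at $w_i$. This annihilator is a left ideal of index at most $d^{3K}$, so there are $O_K(1)$ choices for each $R_i$. There are also $O_K(1)$ choices for $NL_r$. Altogether these data take at most $d^{n^2/K+O_K(n)}$ values, and we now fix them.

Let $\cN_i$ be the set of groups $N_i$ arising from the $N$ with these data. The group $NL_r$ has $O_K(1)$ generators. Given $N_r$, the group $N$ is determined by adjusting each of them by an element of $P_r$ so that it lies in $N/N_r$. This leaves $d^{O_K(n)}$ choices. So it suffices to prove that
\begin{equation}\label{goal}
|\cN_r|\le d^{Cn}\,b(\Lambda^r,n),\qquad C=(d^{3K}+1)^2.
\end{equation}

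\emph{Step 2: an interpolating sum.} Define sets $\cM_i$ of submodules of $\Lambda^{r-i}$ by
\[
\cM_r=\{0\},\qquad\cM_{i-1}=\{Y_\phi: Y\in\cM_i,\ \phi\in\Hom_\Delta(Y,M_i)\}.
\]
Distinct pairs $(Y,\phi)$ give distinct submodules $Y_\phi$. For $Y\in\cM_0$, the module $\Lambda^r/Y$ has a filtration with factors $M_1,\dots,M_r$. So $|\cM_0|\le b(\Lambda^r,n)$. Put
\[
\Sigma_i=\sum_{N_i\in\cN_i}\ \sum_{Y\in\cM_i}|\Hom_\Delta(Y,Z(L_i/N_i))|.
\]
Then $\Sigma_r=|\cN_r|$ and $\Sigma_0=|\cM_0|$. Thus \eqref{goal} follows from
\begin{equation}\label{step}
\Sigma_i\le d^{Ce_i}\,\Sigma_{i-1}\qquad(1\le i\le r).
\end{equation}

\emph{Step 3: proof of \eqref{step}.} The number $\Sigma_i$ counts triples $(N_i,Y,f)$ with $f\in\Hom_\Delta(Y,Z(P_i))$. Fix $N_{i-1}=N_i\cap L_{i-1}$, the module $Y$, and the composite $\phi\colon Y\to M_i$ of $f$ with the projection. We count the pairs $(N_i,f)$ that give rise to them.

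Put $P=P_{i-1}$ and $F=(L_i/N_{i-1})\times_{M_i}Y$. These groups do not depend on $(N_i,f)$. The group $P=P\times\{0\}$ is normal in $F$, and $F/P=(L_i/L_{i-1})\times_{M_i}Y$. Given $(N_i,f)$, define
\[
\kappa\colon F\to P_i,\qquad\kappa(x,y)=(xN_i)\,f(y)^{-1}.
\]
Since $f$ has central values, $\kappa$ is an equivariant homomorphism. Its image lies in the kernel $P$ of $P_i\to M_i$, and it is the identity on $P$. So it is a retraction $F\to P$. It determines $(N_i,f)$: we have $N_i/N_{i-1}=\{x:(x,0)\in\ker\kappa\}$, and then $f(y)=\kappa(x,y)^{-1}(xN_i)$.

If $\kappa_0$ is one equivariant retraction, then $F=P\times\ker\kappa_0$. Any other is determined by its restriction to $\ker\kappa_0\cong F/P$. This restriction takes values in $Z(P)$, because $\ker\kappa_0$ commutes with $P$. By Lemma \ref{one}, the number of pairs $(N_i,f)$ is therefore at most
\[
|\Hom_\Delta(F/P,Z(P))|\le d^{Ce_i}\,|\Hom_\Delta(Y_\phi,Z(P))|.
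\]
Summing over $N_{i-1}$, $Y$ and $\phi$ gives \eqref{step}.
\end{proof}

\begin{proposition}\label{up}
$\limsup_{n\to\infty}n^{-2}\log t_n\le\mu/2$.
\end{proposition}
\begin{proof}
For all $K,k\ge1$, Proposition \ref{lin} and Lemmas \ref{modd} and \ref{reps} give
\[
\log t_n\le\Big(\frac\mu2+\frac{2+2^k}{K}+\frac5k\Big)n^2+O_{K,k}(n).
\]
Let $n$, then $K$, and then $k$ tend to infinity.
\end{proof}

\section{Large families of extremal curves}\label{lower}
We first construct many modules with few generators. Then we realize them as Galois groups of unramified covers of a single, comparatively small, extremal curve.

\begin{lemma}\label{many}
Let $\Pi$ be admissible of index $K$, and let $r$ be a positive multiple of $K$. Then $\bar\Lambda^r$ has at least $d^{\frac\mu2(1-1/K)(rK)^2}$ submodules whose quotient has dimension $rK$ and is centralized by $\Phi^K(\Pi)$.
\end{lemma}
\begin{proof}
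Let $J$ be the kernel of $\bar\Lambda\to\F[\Delta/\Pi]$. It is induced from the augmentation ideal of $\F[\Pi]$. So for a finite $\bar\Lambda$-module $E$, the space $\Hom_\Delta(J,E)$ is the space of $1$-cocycles $\Pi\to E$. As $\Pi$ has $\mu K+2$ generators and one relator,
\begin{equation}\label{der}
\dim\Hom_\Delta(J,E)\ge\mu K\dim E.
\end{equation}

Write $r=sK$. Starting with $i=0$, we construct submodules $Y$ of $\bar\Lambda^{si}$ such that $E=\bar\Lambda^{si}/Y$ has dimension $isK$ and $J^iE=0$. Given such a $Y$ and $\phi\in\Hom_\Delta(J^{\oplus s},E)$, put
\[
Y'=\{(v,u)\in\bar\Lambda^{si}\oplus J^{\oplus s}:v+Y=\phi(u)\}\subset\bar\Lambda^{s(i+1)}.
\]
The quotient by $Y'$ is an extension of $\F[\Delta/\Pi]^s$ by $E$, so it has the required properties for $i+1$. Moreover, $Y'$ determines $Y$ and $\phi$. By \eqref{der}, the logarithm of the number of submodules obtained after $K$ steps is at least
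\[
\sum_{i=0}^{K-1}s\cdot\mu K\cdot isK=\frac\mu2\Big(1-\frac1K\Big)(rK)^2.
\]
Finally, $\Phi^i(\Pi)\subset1+J^{2^i}$ by induction on $i$. So $\Phi^K(\Pi)$ acts trivially on any module killed by $J^K$.
\end{proof}

\begin{lemma}\label{free}
Let $\Pi$ be admissible. There is an $i_0$ with the following property. If $N\le\Phi^{i_0}(\Pi)$ is admissible and $A=\Delta/N$, then $\Phi(N)$ maps equivariantly onto a free $\F[A]$-module of rank at least $\mu^2|A|/4$.
\end{lemma}
\begin{proof}
Put $V=N/\Phi(N)=H_1(\mathbb H/N,\F)$, which has dimension $\mu|A|+2$. Since $d$ is odd, the presentation of $N$ shows that the commutator map identifies $\Phi(N)/\gamma_3(N)N^d$ with the quotient of $\wedge^2V$ by an invariant line. Factoring out a line lowers the rank of the norm by at most one. Also, $\wedge^2V$ is a direct summand of $V\otimes V$ and has dimension at least $\mu^2|A|^2/2$. By Lemma \ref{norm}, it is therefore enough to show that, for large $i_0$,
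\begin{equation}\label{tate}
\hat h^0(A,V\otimes V)\le\frac{\mu^2}{8}|A|+O(\log^4|A|).
\end{equation}

Let $C_2\to C_1\to C_0$ be the cellular chain complex of $\mathbb H/N$ over $\F$ given by Result \ref{tri}, with cycles $Z_j$ and boundaries $B_j$. The $\F[A]$-modules $C_1$ and $C_2$ are free. We have $C_0=\bigoplus_{i=1}^3\F[A/A_i]$, where $A_i$ is the image of $\langle x_i\rangle$. There are exact sequences
\begin{gather*}
0\to B_1\to Z_1\to V\to0,\qquad 0\to\F\to C_2\to B_1\to0,\\
0\to Z_1\to C_1\to B_0\to0,\qquad0\to B_0\to C_0\to\F\to0.
\end{gather*}
Tensor them with a finite $\F[A]$-module $W$. For every subgroup $D\le A$, the long exact sequences give
\begin{equation}\label{les}
\hat h^j(D,V\otimes W)\le\hat h^{j-1}(D,C_0\otimes W)+\hat h^{j-2}(D,W)+\hat h^{j+2}(D,W).
\end{equation}
Recall that $\hat h^j(D,\F)=1$ for all $j$ when $D$ is cyclic and nontrivial. We apply \eqref{les} three times, using Shapiro's lemma. The choice $(D,W)=(A,V)$ gives
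\[
\hat h^0(A,V\otimes V)\le\sum_{i=1}^3\hat h^{-1}(A_i,V)+\hat h^{-2}(A,V)+\hat h^2(A,V).
\]
The choice $(A,\F)$ and Lemma \ref{norm} give $\hat h^{\pm2}(A,V)=O(\log^4|A|)$. The choice $(A_i,\F)$ gives $\hat h^{-1}(A_i,V)\le f_i+2$, where $f_i$ is the number of vertices of $\mathbb H/N$ fixed by the subgroup $A_i^0$ of order $d$ in $A_i$.

It remains to bound $f_i$. Fix an integer $m\ge24/\mu^2$. By Result \ref{tri}, the subgroup of order $d$ in $\langle x_i\rangle$ has infinitely many conjugates in $\Delta$. As $\bigcap_j\Phi^j(\Pi)=1$, the group $A_i^0$ has at least $m$ conjugates in $A$ once $i_0$ is large. These conjugates fix pairwise disjoint sets of vertices, because vertex stabilizers are cyclic. There are $(1-\mu)|A|$ vertices in all. Hence $f_i\le|A|/m\le\mu^2|A|/24$, and \eqref{tate} follows.
\end{proof}

\begin{proposition}\label{lo}
$\liminf_{n\to\infty}n^{-2}\log t_n\ge\mu/2$.
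\end{proposition}
\begin{proof}
Fix an admissible $\Pi$ of index $K$, and take $i_0\ge K$ as in Lemma \ref{free}. Let $r$ be a large multiple of $K$. By \eqref{allindex}, there is an admissible $N\le\Phi^{i_0}(\Pi)$ such that $A=\Delta/N$ satisfies $4r/\mu^2\le|A|<4dr/\mu^2$. Then
\[
\log|\Delta:\Phi(N)|=\log|A|+\mu|A|+2\le Cr,
\]
where $C$ depends only on $d$. In particular, $C$ is independent of $K$.

By Lemma \ref{free}, $\Phi(N)$ maps equivariantly onto $\F[A]^r$. The submodules in Lemma \ref{many} contain the kernel of $\bar\Lambda^r\to\F[A]^r$, so they give distinct submodules of $\F[A]^r$. Their preimages in $\Phi(N)$ are distinct admissible subgroups $N'$ of $\Delta$, of a common index $d^{n'}$ with $rK\le n'\le r(K+C)$.

Now let $n$ be large, and let $r$ be the largest multiple of $K$ with $r(K+C)\le n$. By \eqref{allindex}, each $N'$ contains an admissible $N''$ of index $d^n$. A group of order $d^n$ has at most $d^{n(n-n')}$ subgroups of order $d^{n-n'}$, so each $N''$ arises from at most that many $N'$. Therefore
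\[
\log t_n\ge\frac\mu2\Big(1-\frac1K\Big)(rK)^2-n(n-rK).
\]
Since $rK/n\to K/(K+C)$ as $n\to\infty$, we obtain
\[
\liminf_{n\to\infty}\frac{\log t_n}{n^2}\ge\frac\mu2\Big(1-\frac1K\Big)\Big(\frac K{K+C}\Big)^2-\frac C{K+C}.
\]
By \eqref{allindex}, $K$ can be taken arbitrarily large.
\end{proof}

Propositions \ref{dict}, \ref{up} and \ref{lo} prove Theorem \ref{main}.

\begin{rem}
Sections \ref{upper} and \ref{lower} do not use the particular values of the $m_i$. They give $t_n=d^{(\mu/2+o(1))n^2}$ for every hyperbolic triangle group whose periods are powers of the odd prime $d$ and which has an admissible subgroup. The oddness of $d$ is used in an essential way in the proofs of Lemmas \ref{one} and \ref{free}. We do not know whether \eqref{count} holds for $d=2$, where Zomorrodian's constant is $16$.
\end{rem}

\end{document}
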